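\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set-Up}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title{Hyperbolicity of the Severi Surface of a K3 Surface}
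\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a very general primitively polarized K3 surface of genus $g$, and let $\overline{V}^{L,\delta}\subset |L|$ be the closure of the locus of $\delta$-nodal curves. Ein and Lazarsfeld, and then Chen, Greer and Yang, asked whether $\overline{V}^{L,\delta}$ is hyperbolic when $\delta$ is close to $g$.

We answer this question for $\delta=g-2$ and large $g$. This is the first case in which the Severi variety has dimension greater than one. We prove that every curve of degree $N$ and geometric genus $b$ on the surface $\overline{V}^{L,g-2}$ satisfies $2b-2\geq(\frac12-Cg^{-1/4})N$, where $C$ is an absolute constant. There is no exceptional locus. In particular, for large $g$ the surface contains no rational or elliptic curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,L)$ be a very general primitively polarized complex K3 surface with $c_1(L)^2=2g-2$ and $g\geq 3$. The \textit{Severi variety} $V^{L,\delta}\subset|L|\cong\P^g$ parametrizes the curves having $\delta$ nodes and no other singularities. It has dimension $h=g-\delta$, and its closure $\overline{V}^{L,\delta}$ consists of all curves in $|L|$ of geometric genus at most $h$ \cite{Chen02,Chen19}. It is irreducible when $h\geq 4$ \cite{BLC}.

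For small $\delta$, the Severi variety is swept out by linear spaces. One expects the opposite behavior for small $h$. Ein and Lazarsfeld \cite{EL} proved that $\overline{V}^{L,\delta}$ contains no lines when $h\lesssim\sqrt{g/2}$, and they raised the question of its hyperbolicity. Chen, Greer and Yang \cite{CGY} showed that the genera of the components of the curve $\overline{V}^{L,g-1}$ add up to at least $e^{c\sqrt g}$. They asked whether Severi varieties of higher dimension, with $\delta$ close to $g$, are free of rational and elliptic curves \cite[Problem 6.4]{CGY}.

In this paper we settle the case $\delta=g-2$ for large $g$. We call $\overline{V}^{L,g-2}$ the \textit{Severi surface}; see \cite{FKP} for its relation to rational curves on the Hilbert square of $X$.

\begin{mainthm}\label{thm:A}
There is a constant $C$ with the following property. Let $(X,L)$ be a very general primitively polarized K3 surface of genus $g\geq3$. Let $B$ be a smooth connected projective curve of genus $b$, and let $\beta\colon B\to\overline{V}^{L,g-2}$ be a nonconstant morphism. Then
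\[ 2b-2\;\geq\;\Big(\frac12-Cg^{-1/4}\Big)\deg\beta^*\O_{|L|}(1). \]
In particular, for $g\gg0$ the Severi surface is algebraically hyperbolic in the sense of Demailly \cite{Demailly}, and it contains no rational or elliptic curves.
\end{mainthm}

A recent preprint \cite[Theorem 1.1]{Entire} shows that every entire curve on a smooth projective surface of general type lies in a rational or elliptic curve. We use that result only to deduce the following.

\begin{maincor}\label{cor:B}
For $g\gg 0$, the Severi surface of a very general K3 surface of genus $g$ is Kobayashi hyperbolic.
\end{maincor}

Theorem~\ref{thm:A} comes from two inequalities which hold in every Severi variety. A nonconstant map $\beta\colon B\to|L|$ of degree $N$ gives a family of curves on $X$. Resolving its total space, we obtain a fibered surface $f\colon Y\to B$ and a morphism $\pi\colon Y\to X$ of degree $N$ (see Set-Up~\ref{setup}). Let $h$ be the genus of a general fiber of $f$. We define integers $\eta$ and $e_f$ by
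\[ \pi_*K_{Y/B}=\eta L,\qquad e_f=e(Y)-(2h-2)(2b-2), \]
where $e(Y)$ is the topological Euler characteristic.

\begin{mainthm}\label{thm:C}
For each $h\geq1$ there is a constant $C_h$ such that every family as above satisfies
\begin{enumerate}
\item[(i)] $24N\leq e_f+2\eta+2h(2b-2)$, and
\item[(ii)] $\eta\leq(1+C_h\,g^{-1/4})N$.
\end{enumerate}
\end{mainthm}

A pencil has $\eta=2N$, so (ii) excludes lines for fixed $h$ and large $g$. For $h\leq2$ the two inequalities together exclude all curves of genus at most one. For $h\geq3$ they do not suffice, and we leave the question of \cite{EL,CGY} open in that range.

Here is an outline of the argument. We specialize $X$ to an elliptic K3 surface $X_0\to\P^1$, as in \cite{BL00,Chen02}. The fibration does not deform with $X$. However, near each fiber one can deform the differential of a suitable local coordinate on $\P^1$, and we use the resulting formal one-forms $\theta$ in place of the fibration. Counting their zeros gives (i), which is an inequality of Zeuthen--Segre type.

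If the general curve in the family is nodal, then (ii) says that the number of curves with a triple point is nonnegative; compare the divisor classes of Diaz and Harris \cite{DH}. The main difficulty is that $B$ may lie in a locus of curves with very bad singularities, and then this count has excess contributions. A moving curve carries a holomorphic one-form $\alpha$, which records its normal velocity. Using the function $\alpha/\theta$, we show that the orders of contact between its branches are bounded in terms of $h$ alone. The Hodge index theorem and a positivity result for $\Omega_X$ due to Gounelas and Ottem \cite{GO} then show that the excess contributions are of lower order in $g$. Finally, Xiao's slope inequality \cite{Xiao} gives $e_f\leq20\eta$ when $h=2$, and Theorem~\ref{thm:A} follows because $20+2<24$.

\section{One-parameter families in a Severi variety}

Throughout, \textit{very general} means that the moduli point of $(X,L)$ is generic over $\overline{\Q}$. In particular $\Pic(X)=\Z L$, so every curve in $|L|$ is integral. We write $d=2g-2$.

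\begin{setup}\label{setup}
Let $B$ be a smooth connected projective curve of genus $b$, and let $\beta\colon B\to|L|$ be nonconstant with $N=\deg\beta^*\O(1)$. The associated family $\cC\subset B\times X$ is the zero locus of a section $\Phi$ of $\beta^*\O(1)\boxtimes L$. Let $h$ be the geometric genus of its general member. Since $X$ is not uniruled, we have $h\geq1$.

Let $Y$ be the minimal resolution of the normalization of $\cC$, with projections $f\colon Y\to B$ and $\pi\colon Y\to X$. Write $F$ for the class of a fiber of $f$, and put $H=\pi^*L$ and $\omega=K_{Y/B}$. Then
\[ H^2=dN,\qquad H\cdot F=d,\qquad \omega\cdot F=2h-2,\qquad \omega\cdot H=d\eta. \]
\end{setup}

\begin{lem}\label{lem:minimal}
Each fiber of $f$ consists of one component of multiplicity one, which is birational to the corresponding curve in $|L|$, together with curves contracted by $Y\to\cC$. The fibration $f$ is relatively minimal, and $\omega$ is nef.
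\end{lem}

\begin{proof}
The fibers of $\cC\to B$ are integral, so $\cC$ is smooth at their generic points. This gives the first claim.

The exceptional curves of a minimal resolution are not $(-1)$-curves. Suppose that the strict transform $C'$ of a fiber $C$ is a $(-1)$-curve. Then $C$ is rational, so it is nodal by Chen's theorem that all rational curves in $|L|$ are nodal \cite{Chen02}. At a node, $\cC$ has local equation $uv=0$ or $uv=t^k$. Hence the fiber of $f$ is reduced, and it is obtained from $C'$ by attaching chains which meet $C'$ twice. It follows that $(C')^2$ is even, a contradiction.

Thus $f$ is relatively minimal. Then $\omega$ is nef by Arakelov's theorem if $h\geq2$, and by the canonical bundle formula if $h=1$ \cite{BHPV}.
\end{proof}

By adjunction on $B\times X$ we have
\[ \omega\equiv H+NF-\Delta, \]
where the horizontal part of $\Delta$ is the closure of the conductor divisor of the generic fiber, and the vertical part is exceptional over $\cC$. The divisor $\Delta$ is effective by the negativity lemma, because $-\Delta$ is nef on the exceptional curves. Therefore
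\begin{equation}\label{eq:conductor}
H\cdot\Delta=d(2N-\eta),\qquad 0\leq\eta\leq2N,\qquad \omega\cdot\Delta\leq d\eta+(2h-2)N.
\end{equation}
The number $H\cdot\Delta$ depends only on the horizontal part of $\Delta$. Consequently, a finite base change of degree $n$ multiplies both $N$ and $\eta$ by $n$.

We will use the Hodge index theorem in the following form, on $Y$ and on its blow-ups. The class
\[ \nu=\frac1dH-\frac{N}{2d}F \]
satisfies $\nu^2=0$ and $\nu\cdot F=1$. Let $M^\perp$ be the component of a divisor class $M$ orthogonal to $\nu$ and $F$. Then
\begin{equation}\label{eq:hodge}
M_1\cdot M_2=(M_1\cdot F)(M_2\cdot\nu)+(M_1\cdot\nu)(M_2\cdot F)+M_1^\perp\cdot M_2^\perp,
\end{equation}
and the last pairing is negative semidefinite.

\begin{lem}\label{lem:slope}
In Set-Up~\ref{setup}, we have $e_f\leq(8h+4)\eta$.
\end{lem}

\begin{proof}
Let $\lambda=\deg f_*\O(\omega)$, so that $12\lambda=\omega^2+e_f$ by Noether's formula. If $h=1$, then $\omega\equiv\lambda F$ because there are no multiple fibers. In this case $e_f=12\eta$.

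If $h\geq2$, the slope inequality $\omega^2\geq(4-\frac4h)\lambda$ for relatively minimal fibrations \cite{Xiao} gives $e_f\leq\frac{2h+1}{h-1}\,\omega^2$. By \eqref{eq:hodge} we have $\omega^2\leq2(\omega\cdot F)(\omega\cdot\nu)\leq4(h-1)\eta$.
\end{proof}

\section{Specialization to an elliptic K3 surface}

\subsection{The specialization.}
Fix an elliptic K3 surface $p\colon X_0\to\P^1$ with a section $S$ and 24 nodal fibers. We use the same surface for all $g$. Write $E$ for the fiber class and $E_y=p^{-1}(y)$. Then $L_0=S+gE$ is a primitive polarization of genus $g$, and $L_0\cdot E=1$.

The deformation space of $(X_0,L_0)$ is smooth, and the classes $L_0$ and $E$ are linearly independent. We can therefore choose a polarized deformation $\cX\to\Spec\C[[t]]$ such that
\begin{itemize}
\item the line bundle $\O(E)$ does not deform to first order, and
\item the moduli point of the generic fiber is generic over $\overline\Q$.
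\end{itemize}
Let $K$ be the completed algebraic closure of $\C((t))$. A very general $(X,L)$, together with any finite amount of algebraic data on it, is defined over a finitely generated field. That field embeds in $K$ in such a way that $X$ becomes $\cX_K$. Statements about a given curve on $X$ may thus be proved on $\cX_K$.

\subsection{Formal one-forms.}

\begin{lem}\label{lem:theta}
For every $y\in\P^1$ there is a relative one-form $\theta_y$ on the formal completion of $\cX$ along $E_y$ with the following properties.
\begin{enumerate}
\item[(a)] Its reduction modulo $t$ is $p^*da$, where $a$ is a holomorphic local coordinate on $\P^1$ at $y$.
\item[(b)] Let $\bar\alpha\neq0$ be a rational one-form on $\P^1$ with at most $n$ poles, counted with multiplicity. Then the germ at $y$ of $\bar\alpha/da$ is nonconstant, and its local degree is bounded in terms of $n$ alone.
\end{enumerate}
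\end{lem}

\begin{proof}
Contraction with the Kodaira--Spencer class of $\cX$ gives a map
\[ \kappa\colon\Omega_{\P^1}\longrightarrow R^1p_*\O_{X_0} \]
between line bundles of degree $-2$. Its value at a general point $y$ is the obstruction to deforming the curve $E_y$ to first order. This is nonzero by our choice of $\cX$, so $\kappa$ is an isomorphism.

Now let $y$ be arbitrary, let $U$ be a small disc around $y$, and put $X_U=p^{-1}(U)$. Since $E_y$ is smooth or nodal, the map $H^1(E_y,\C)\to H^1(E_y,\O)$ is surjective. Hence there is a class $c\in H^1(X_U,\C)$ whose image
\[ \bar c\in H^1(X_U,\O)=H^0(U,R^1p_*\O) \]
does not vanish at $y$. Represent $c$ by a cocycle $(c_{ij})$ on a cover of $X_U$ by small balls. We claim that there are functions $a_i$ on the $t$-adic thickenings of these balls such that
\[ a_i-a_j=t\,c_{ij}. \]
Suppose that this equation holds modulo $t^{k+1}$, starting with $a_i=0$ for $k=0$. The obstruction to lifting the solution modulo $t^{k+2}$ lies in $H^1(X_U,\O)$. For $u\in\O(U)$, adding $t^kp^*u$ to the solution changes the obstruction by $\kappa(du)$. Every one-form on $U$ is exact and $\kappa$ is an isomorphism, so we can always choose $u$ to cancel the obstruction. This proves the claim.

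The first step shows that $a_i\equiv p^*a$ modulo $t$, where $\kappa(da)=\bar c$. The relative differentials $da_i$ glue to a one-form, and its restriction to the completion along $E_y$ satisfies (a).

For (b), let $z$ be one of the two standard affine coordinates on $\P^1$, chosen to be finite at $y$. By Serre duality on the fibers, $\bar c$ is the functional given by cup product with $c$. So $a'=da/dz$ is a period of a fixed rational relative one-form on $X_0$; the form is independent of $g$ and $y$ up to scale. Thus $\mathcal Pa'=0$, where $\mathcal P$ is its Picard--Fuchs operator, of order two with polynomial coefficients. The solutions of $\mathcal P$ form the local system $R^1p_*\C$ on the smooth locus. This local system has no invariants, so $\mathcal P$ has no nonzero rational solution.

Write $\bar\alpha=A(z)\,dz$. The degree of $A$ is bounded in terms of $n$. If $A/a'$ has a zero or a pole at $y$, its order is at most $\deg A$. Otherwise the local degree is $e=\ord_y(A-\ell a')$ for some $\ell\in\C$. Then $\mathcal PA=\mathcal P(A-\ell a')$ is a nonzero rational function of bounded degree, and it vanishes at $y$ to order at least $e-2$. This bounds $e$.
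\end{proof}

\subsection{Counting zeros.}\label{subsec:zeros}
We recall a standard formula on non-archimedean curves. Let $W$ be a \textit{wide open} subset of a smooth projective curve over $K$. By this we mean an open subset of the Berkovich curve whose boundary consists of finitely many points of type 2, with finitely many tangent directions pointing into $W$. These directions are the \textit{ends} of $W$, and each is represented by an annulus. Put
\[ \chi(W)=\sum\big(2-2\,\mathrm{genus}-\#\mathrm{ends}\big), \]
summed over the components of $W$.

Let $\tau$ be a holomorphic one-form on $W$ with finitely many zeros. On each end choose a coordinate $s$ such that $|s|$ increases towards the boundary. Near the boundary we can write $\tau=c\,s^\sigma(1+o)\,ds/s$, where $c\in K^*$. Here and below, $o$ denotes a function of absolute value less than 1. We call $\sigma$ the \textit{slope} of $\tau$ at this end. Then
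\begin{equation}\label{eq:zeros}
\#\{\text{zeros of $\tau$ on }W\}=-\chi(W)+\sum_{\text{ends}}\sigma.
\end{equation}
Indeed, for a meromorphic form on the complete curve, with poles counted negatively, this is adjunction on a semistable model. The general case follows by applying the slope formula \cite[\S5]{BPR} to the ratio of two forms.

Let $\Gamma$ be an integral curve in $|mL|$ on $\cX_K$, with normalization $\widetilde\Gamma$. Choose a semistable model of $\widetilde\Gamma$ which maps to $\cX$. The components of its special fiber which dominate $\P^1$ will be called \textit{horizontal}. Their total degree over $\P^1$ is $mL_0\cdot E=m$.

Let $W_y\subset\widetilde\Gamma$ be the wide open set of points which specialize into $E_y$. Its ends correspond to the branches of horizontal components at points over $y$, and each component of $W_y$ has an end. The form $\theta_y$ pulls back to a holomorphic one-form on $W_y$. By Lemma~\ref{lem:theta}(a), its slope at an end is the ramification index of that branch over $\P^1$. So \eqref{eq:zeros} gives
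\begin{equation}\label{eq:thetazeros}
\#\{\text{zeros of $\theta_y$ on }W_y\}=m-\chi(W_y).
\end{equation}

Write $r(\Gamma)$ for the number of zeros of the differential of $\widetilde\Gamma\to X$, counted with multiplicity. Equivalently, $r(\Gamma)=\sum(\mu_i-1)$, where the $\mu_i$ are the multiplicities of the branches of $\Gamma$.

\begin{lem}\label{lem:cusps}
If $\Gamma\in|mL|$ is an integral curve of geometric genus $\gamma$ on $X$, then $r(\Gamma)\leq2\gamma-2+2m$.
\end{lem}

\begin{proof}
We work over $K$. Choose a finite set $T\subset\P^1$ such that the special fiber is \'etale over $\P^1\setminus T$, and such that all zeros of the differential lie in $\bigcup_{y\in T}W_y$. Then
\[ 2-2\gamma=m(2-|T|)+\sum_{y\in T}\chi(W_y). \]
A zero of order $k$ of the differential is a zero of order at least $k$ of $\theta_y$. Now sum \eqref{eq:thetazeros} over $T$.
\end{proof}

\subsection{The Euler characteristic of a cover.}

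\begin{prop}\label{prop:euler}
Let $\pi\colon Y\to X$ be a surjective morphism of degree $N$ from a smooth projective surface, and write $\pi_*K_Y=mL$. Then $e(Y)\geq24N-2m$.
\end{prop}

\begin{proof}
A generically finite morphism of surfaces is semismall, so $R\pi_*\Q_Y[2]$ is perverse. The characteristic cycle of a perverse sheaf is effective, and it determines the Euler characteristics of the stalks through Kashiwara's local index formula \cite[\S4.3, \S5.2]{Dimca}. The local Euler obstruction of a curve is its multiplicity. So in our case the formula reads
\[ e(\pi^{-1}(x))=N-\sum_\Gamma n_\Gamma\mult_x\Gamma+n_x\qquad(x\in X), \]
where $\Gamma$ runs over the integral curves on $X$, and the integers $n_\Gamma$ and $n_x$ are nonnegative and almost all zero.

Evaluating at a general point $x$ of $\Gamma$ gives $n_\Gamma=N-\#\pi^{-1}(x)$. Thus $\sum n_\Gamma\Gamma$ is the push-forward of the ramification divisor. If $\Gamma\in|m_\Gamma L|$, it follows that $\sum n_\Gamma m_\Gamma=m$.

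Now integrate over $X$ with respect to the Euler characteristic. The integral of $\mult_x\Gamma$ is $e(\widetilde\Gamma)+r(\Gamma)$, which is at most $2m_\Gamma$ by Lemma~\ref{lem:cusps}. Since $e(X)=24$, the result follows.
\end{proof}

\section{Singularities of curves which move}

In this section, \textit{bounded} means bounded in terms of $h$ alone. At a singular point of a curve on $X$, we take local coordinates $(u,v)$ such that $\{u=0\}$ is not tangent to any branch. If the point has multiplicity $\mu$, the curve is then given by $\mu$ Puiseux series $v(u)$.

\begin{prop}\label{prop:contact}
There is a constant $k=k(h)$ with the following property. Let $C$ be a general member of a family as in Set-Up~\ref{setup}. Then any two distinct Puiseux series $v_1,v_2$ at a singular point of $C$ satisfy $\ord_u(v_1-v_2)\leq k$.
\end{prop}

\begin{proof}
Let $\widetilde C$ be the normalization of $C$, which is a general fiber of $f$. Let $\Omega$ be the symplectic form on $X$. Dividing $\pi^*\Omega$ by the differential of a local coordinate $\epsilon$ on $B$ gives a nonzero holomorphic one-form $\alpha$ on $\widetilde C$.

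\medskip\noindent\textit{Step 1: two arcs on which $\alpha$ almost agrees.}
By Lemma~\ref{lem:cusps}, each branch of $C$ has multiplicity at most $2h+1$. Let $n$ be the product of the multiplicities of the branches belonging to $v_1$ and $v_2$, so that $n$ is bounded. Put $\ell=n\ord_u(v_1-v_2)$. We must bound $\ell$.

Since $C$ is general, the family is equisingular near $C$. Let $u_0(\epsilon)$ be the first coordinate of the moving singular point. The two Puiseux series give holomorphic families of arcs $\gamma_i(s,\epsilon)$ in the fibers of $f$, with $u\circ\pi\circ\gamma_i=u_0(\epsilon)+s^n$. The two maps $\pi\circ\gamma_i$ agree modulo $s^\ell$ for all $\epsilon$. Hence the two pull-backs of $\Omega$ to the $(s,\epsilon)$-plane agree modulo $s^{\ell-1}$.

Restricting to $\widetilde C$, we obtain arcs $\gamma_1,\gamma_2$ of order at most $n$, which are distinct modulo $s^{n+1}$, such that
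\begin{equation}\label{eq:agree}
\gamma_1^*\alpha\equiv\gamma_2^*\alpha,\qquad\gamma_1^*\theta\equiv\gamma_2^*\theta\pmod{s^{\ell-1}}
\end{equation}
for every formal one-form $\theta$ on $X$ at the singular point.

Taking $u$ and $v$ algebraic, we may transfer these data to $\cX_K$. The singular point specializes into some fiber $E_y$. Put $W=W_y\subset\widetilde C$ and $\theta=\theta_y$, and consider the meromorphic function
\[ \varphi=\alpha/\theta\quad\text{on }W. \]
Both arcs are centered in $W$.

\medskip\noindent\textit{Step 2: $\varphi$ extends to a rational function of bounded degree on a complete curve.}
Since $C\in|L|$, there is exactly one horizontal component, and it maps isomorphically to $\P^1$. So each $W_{y'}$ is connected with one end, and the genera $h_{y'}$ of these sets add up to $h$. By \eqref{eq:thetazeros}, the form $\theta$ has $2h_y\leq2h$ zeros on $W$.

Scale $\alpha$ so that it has a nonzero reduction $\bar\alpha$ on the horizontal component. The slope of $\alpha$ at the end of $W_{y'}$ is $1+\ord_{y'}\bar\alpha$, so \eqref{eq:zeros} gives $\ord_{y'}\bar\alpha\geq-2h_{y'}$. Thus $\bar\alpha$ has at most $2h$ poles. By Lemma~\ref{lem:theta}(b), the local degree $e$ of $\bar\alpha/da$ at $y$ is bounded.

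Choose a M\"obius transformation $M$ over $\C$ such that $M(\bar\alpha/da)$ vanishes at $y$. The residue characteristic is zero, so we can extract an $e$-th root of $M(\varphi)$ near the boundary of $W$. This gives a coordinate $w$ on an annulus $\{\rho<|w|<1\}$ representing the end of $W$, in which
\begin{equation}\label{eq:end}
M(\varphi)=w^e,\qquad\theta=c\,(1+o)\,dw,\qquad|c|=1.
\end{equation}
Glue the disc $\{|w|>\rho\}\cup\{\infty\}$ to $W$ along this annulus. The result is a smooth proper curve $\overline W$ of genus $h_y$, and such a curve is algebraic. The formula $M(\varphi)=w^e$ extends $\varphi$ to a rational function on $\overline W$. It has at most $2h$ poles in $W$ and at most $e$ poles outside $W$, so its degree is bounded.

\medskip\noindent\textit{Step 3: a one-form on the fiber product.}
Let $\overline Z$ be the normalization of the union of the components of $\overline W\times_{\P^1}\overline W$ other than the diagonal. Here the fiber product is taken with respect to $\varphi$. Let $q_1,q_2\colon\overline Z\to\overline W$ be the projections. Their degrees are bounded, and so is the total genus of $\overline Z$, by Riemann--Hurwitz. Put
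\[ Z=q_1^{-1}(W)\cap q_2^{-1}(W),\qquad\tau=q_1^*\theta-q_2^*\theta. \]
We claim that $\tau$ has a bounded number of zeros on $Z$.

Every end of $Z$ covers the end of $W$ under at least one of the projections. So $Z$ is a wide open set with a bounded number of ends. Each component of $Z$ has an end, because each component of $\overline Z$ surjects onto $\overline W$. Consider an end with coordinate $s$, and suppose by symmetry that it covers the end of $W$ under $q_1$, with degree $e'$. By \eqref{eq:end}, the form $q_1^*\theta$ has slope $e'$ there, and the absolute value of its coefficient of $ds/s$ tends to 1 at the boundary. There are two cases.
\begin{itemize}
\item The end also covers the end of $W$ under $q_2$. Then $w\circ q_2=\xi\cdot(w\circ q_1)$ for an $e$-th root of unity $\xi$, and $\xi\neq1$ because we removed the diagonal. Since $|1-\xi|=1$, we get $\tau=(1-\xi)(1+o)\,q_1^*\theta$.
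\item The boundary point of the end maps under $q_2$ to a point of $W$. In a suitable model, the corresponding component then maps into $E_y$, and the reduction $p^*da$ of $\theta$ restricts to zero on it. Hence the absolute value of the coefficient of $ds/s$ in $q_2^*\theta$ tends to a limit smaller than 1. We get $\tau=(1+o)\,q_1^*\theta$ near the boundary.
\end{itemize}
In both cases $\tau$ is nonzero near the boundary and has slope $e'$, which is bounded. The claim now follows from \eqref{eq:zeros}.

\medskip\noindent\textit{Step 4: conclusion.}
Suppose that $\ell$ is large. The forms $\gamma_i^*\alpha$ and $\gamma_i^*\theta$ vanish to bounded order. By \eqref{eq:agree}, the arcs $\varphi\circ\gamma_1$ and $\varphi\circ\gamma_2$ in $\P^1$ agree modulo $s^{\ell-O(1)}$. In suitable formal coordinates at the center of $\gamma_2$, the map $\varphi$ is a power map with bounded exponent. Extracting a root, we find an arc $\gamma_2'$ with
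\[ \varphi\circ\gamma_2'=\varphi\circ\gamma_1,\qquad\gamma_2'\equiv\gamma_2\pmod{s^{\ell-O(1)}}. \]
In particular $\gamma_2'\neq\gamma_1$. So the pair $(\gamma_1,\gamma_2')$ lifts to an arc of order at most $n$ centered in $Z$. By \eqref{eq:agree}, the form $\tau$ vanishes along this arc to order at least $\ell-O(1)$. Step 3 now shows that $\ell$ is bounded.
\end{proof}

Let $x$ be a singular point of $C$, with multiplicity $\mu$ and delta invariant $\delta_x$. For a branch $i$ at $x$, let $\mu_i$ be its multiplicity and $m_i$ its coefficient in the conductor divisor, so that $\sum_im_i=2\delta_x$. Put $r_x=\sum_i(\mu_i-1)$. Let $M_x$ be the maximum of the $m_i$ over the \textit{smooth} branches at $x$, with $M_x=0$ if there are none.

\begin{cor}\label{cor:conductor}
For a general member of the family, we have
\[ m_i\leq k(2h+1)\sqrt{2g},\qquad\mu M_x\leq2k\delta_x,\qquad M_x\leq\delta_x-r_x. \]
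\end{cor}

\begin{proof}
Let $v$ be a Puiseux series of the branch $i$. Then
\[ m_i=\mu_i\sum_{v'\neq v}\ord_u(v-v')-(\mu_i-1)\leq k\mu_i(\mu-1). \]
The first two bounds follow because $\mu(\mu-1)\leq2\delta_x\leq2g$.

For the third, recall that $\delta_x$ is the sum of the delta invariants of the branches and of their pairwise intersection numbers. The delta invariant of the branch $j$ is at least $\mu_j-1$. For a smooth branch $i$, the number $m_i$ is the sum of its intersection numbers with the other branches.
\end{proof}

\section{The triple point inequality}

In this section, implied constants depend only on $h$. We need the following result, which rests on Bayer and Macr\`i's description of the nef cone of the Hilbert square.

\begin{prop}[Proposition 3.2 of \cite{GO}]\label{prop:GO}
Let $X$ be a K3 surface with $\Pic(X)=\Z L$ and $c_1(L)^2=2g-2\geq4$. Put $\varepsilon=2/\sqrt{g-9/4}$. Then the class $\O(1)+\varepsilon L$ is nef on the bundle $\P(\Omega_X)$ of one-dimensional quotients.
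\end{prop}

\begin{prop}\label{prop:triple}
In Set-Up~\ref{setup}, we have $\eta\leq\big(1+O(g^{-1/4})\big)N$.
\end{prop}

\begin{proof}
The ratio $\eta/N$ is invariant under base change. So we may assume that the singular points of the generic member are given by morphisms $x\colon B\to X$, and that their branches are given by sections $p_i$ of $f$. The horizontal part of $\Delta$ is then $\sum m_ip_i$.

\medskip\noindent\textit{Step 1: the Gauss map.}
The image of $\pi^*\Omega_X\to\Omega_{Y/B}\to\O(\omega)$ is $I\cdot\O(\omega)$ for an ideal sheaf $I$. Successively blowing up points at which this ideal is not principal, we obtain a surface $Y'\to Y$ with $I\O_{Y'}=\O(-A)$. Each blow-up contributes its exceptional divisor to $A$ at least once, so
\begin{equation}\label{eq:discrepancy}
K_{Y'/Y}\leq A.
\end{equation}
From now on $p_i$ denotes the section of $Y'\to B$, and $\omega$, $H$, $F$ denote the pull-backs to $Y'$.

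The line bundle $\zeta=\omega-A$ is a quotient of the pull-back of $\Omega_X$, with kernel $-\zeta$. Hence
\[ \zeta^2=-24N,\qquad\zeta+\varepsilon H\text{ is nef.} \]
The horizontal part of $A$ is $P=\sum(\mu_i-1)p_i$, and $P\cdot F\leq2h$ by Lemma~\ref{lem:cusps}. The vertical components of $A$ are contracted in $X$, by Lemma~\ref{lem:minimal}. Therefore
\begin{equation}\label{eq:zetaH}
\zeta\cdot F=O(1),\qquad\zeta\cdot H=d\eta-H\cdot P,\qquad0\leq H\cdot P\leq H\cdot\Delta\leq2dN.
\end{equation}
Let $\Delta'=\sum m_ip_i$ on $Y'$, where the sum is over the smooth branches only. We will estimate $\zeta\cdot\Delta'$ in two ways.

\medskip\noindent\textit{Step 2: tangent cones.}
Fix a singular point $x$ of multiplicity $\mu$, and put $H_x=\deg x^*L$. The leading term of $\Phi$ along $x$ is a nonzero section of
\[ \Sym^\mu(x^*\Omega_X)\otimes x^*L\otimes\beta^*\O(1). \]
The conormal line of the branch $j$ is a line subbundle of $x^*\Omega_X$ of degree $-\zeta\cdot p_j$. The leading term lies in the product of the $\mu_j$-th powers of these subbundles, twisted by $x^*L\otimes\beta^*\O(1)$. Hence
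\[ \sum_{j\text{ at }x}\mu_j\,\zeta\cdot p_j\leq N+H_x. \]
Each of the numbers $\zeta\cdot p_j+\varepsilon H_x$ is nonnegative. Using Corollary~\ref{cor:conductor}, we find
\begin{align*}
\sum_{\substack{i\text{ at }x\\ \text{smooth}}}m_i\,\zeta\cdot p_i
&\leq M_x\sum_{j\text{ at }x}\mu_j(\zeta\cdot p_j+\varepsilon H_x)\\
&\leq(\delta_x-r_x)(N+H_x)+2k\varepsilon\,\delta_xH_x.
\end{align*}
We now sum over $x$. We have
\[ \sum_x\delta_x=g-h\leq\frac d2,\qquad\sum_x\delta_xH_x=\frac12H\cdot\Delta=\frac d2(2N-\eta),\qquad\sum_xr_xH_x=H\cdot P, \]
and so
\begin{equation}\label{eq:upper}
\zeta\cdot\Delta'\leq\frac d2(3N-\eta)-H\cdot P+O(d^{1/2}N).
\end{equation}

\medskip\noindent\textit{Step 3: the Hodge index theorem.}
A section $p_i$ belonging to a smooth branch is not a component of $A$. By adjunction and \eqref{eq:discrepancy},
\[ -p_i^2=K_{Y'/B}\cdot p_i\leq(2\omega-\zeta)\cdot p_i\leq(2\omega+\varepsilon H)\cdot p_i. \]
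Distinct sections meet nonnegatively, and $\omega$ and $H$ are nef. So Corollary~\ref{cor:conductor} and \eqref{eq:conductor} give
\[ -(\Delta')^2\leq-\sum m_i^2p_i^2\leq(\max m_i)\,(2\omega+\varepsilon H)\cdot\Delta=O(d^{3/2}N). \]

Put $G=\Delta'-H$. We have $\Delta\cdot F=d-2h+2$. There are at most $2h$ singular branches, and each has $m_i=O(d^{1/2})$. Also $0\leq H\cdot\Delta'\leq2dN$. It follows that
\[ G\cdot F=O(d^{1/2}),\qquad G\cdot\nu=O(N),\qquad-G^2\leq O(d^{3/2}N). \]
By \eqref{eq:zetaH} we also have $\zeta\cdot\nu=O(N)$. Formula \eqref{eq:hodge} now gives
\[ 0\leq-(G^\perp)^2\leq O(d^{3/2}N),\qquad0\leq-(\zeta^\perp)^2\leq O(N). \]
Applying \eqref{eq:hodge} once more, together with the Cauchy--Schwarz inequality, we get $\zeta\cdot G=O(d^{3/4}N)$. In other words,
\begin{equation}\label{eq:lower}
\zeta\cdot\Delta'=d\eta-H\cdot P+O(d^{3/4}N).
\end{equation}
When we compare \eqref{eq:upper} with \eqref{eq:lower}, the terms $H\cdot P$ cancel. What remains is $\frac32d(\eta-N)\leq O(d^{3/4}N)$.
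\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We first prove Theorem~\ref{thm:C}. Part (ii) is Proposition~\ref{prop:triple}. For part (i), note that $\pi_*K_Y=(\eta+2b-2)L$. Proposition~\ref{prop:euler} therefore says that
\[ e_f+(2h-2)(2b-2)\geq24N-2\eta-2(2b-2), \]
which is (i).

Combining Theorem~\ref{thm:C} with Lemma~\ref{lem:slope}, we obtain
\begin{equation}\label{eq:final}
2h(2b-2)\geq24N-(8h+6)\eta\geq\big(18-8h-O(g^{-1/4})\big)N.
\end{equation}
If $\beta(B)$ lies in $\overline V^{L,g-2}$, then $h$ is 1 or 2. For $h=1$ the inequality reads $2b-2\geq(5-O(g^{-1/4}))N$. For $h=2$ it reads $2b-2\geq(\frac12-O(g^{-1/4}))N$. This proves Theorem~\ref{thm:A}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Take $g$ so large that $Cg^{-1/4}<\frac12$. Let $V$ be a resolution of an irreducible component of $\overline V^{L,g-2}$. We claim that $V$ is of general type.

By Theorem~\ref{thm:A}, it is not covered by curves of geometric genus at most one. Every projective K3 surface is covered by such curves \cite{MM}. So by the classification of surfaces, $V$ is either of general type or birational to an abelian surface. In the second case, fix a smooth ample curve $B$ on the abelian surface. Compose its inclusion with multiplication by $n$ and a general translation. This gives maps from $B$ to the Severi surface whose degrees tend to infinity with $n$, contradicting Theorem~\ref{thm:A}. This proves the claim.

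Now consider a nonconstant holomorphic map $\C\to\overline V^{L,g-2}$. Its image cannot lie in an algebraic curve, since all such curves have geometric genus at least two. So it lifts to a Zariski dense entire curve on one of the surfaces $V$, which contradicts \cite[Theorem 1.1]{Entire}. The corollary follows from Brody's theorem \cite{Brody}.
\end{proof}

\section{Open problems}

For $h=3$, the coefficient $8h+6$ in \eqref{eq:final} already exceeds 24. Inequality \eqref{eq:final} would prove the algebraic hyperbolicity of $\overline V^{L,g-h}$ for every fixed $h$ and all large $g$, if the following had a positive answer.

\begin{problem}
Fix $h$. Does the ratio $\eta/N$ tend to zero as $g\to\infty$, uniformly over all curves in $\overline V^{L,g-h}$?
\end{problem}

The genericity of $X$ enters through the forms $\theta_y$ and through the nodality of rational curves. The rest of the argument uses only that $\Pic(X)=\Z L$.

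\begin{problem}
For large $g$, is the Severi surface hyperbolic on every K3 surface of Picard rank one?
\end{problem}

Proposition~\ref{prop:euler} applies to families in any linear system $|mL|$, but our proof of Proposition~\ref{prop:contact} needs $m=1$.

\begin{problem}
Can a very general K3 surface be dominated by an elliptic surface whose base has genus at most one?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BPR}
{\sc M.~Baker, S.~Payne, and J.~Rabinoff}, {\em On the structure of non-Archimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math., 605 (2013), pp.~93--121.

\bibitem{BHPV}
{\sc W.~Barth, K.~Hulek, C.~Peters, and A.~Van~de Ven}, {\em Compact complex surfaces}, second ed., Springer, 2004.

\bibitem{Brody}
{\sc R.~Brody}, {\em Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc., 235 (1978), pp.~213--219.

\bibitem{BLC}
{\sc A.~Bruno and M.~Lelli-Chiesa}, {\em Irreducibility of Severi varieties on K3 surfaces}, arXiv:2112.09398.

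\bibitem{BL00}
{\sc J.~Bryan and N.~C. Leung}, {\em The enumerative geometry of K3 surfaces and modular forms}, J. Amer. Math. Soc., 13 (2000), pp.~371--410.

\bibitem{CGY}
{\sc N.~Chen, F.~Greer, and R.~Yang}, {\em Nodal elliptic curves on K3 surfaces}, arXiv:2001.05104.

\bibitem{Chen02}
{\sc X.~Chen}, {\em A simple proof that rational curves on K3 are nodal}, Math. Ann., 324 (2002), pp.~71--104.

\bibitem{Chen19}
{\sc X.~Chen}, {\em Nodal curves on K3 surfaces}, New York J. Math., 25 (2019), pp.~168--173.

\bibitem{Demailly}
{\sc J.-P. Demailly}, {\em Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math., 62, Part 2 (1997), pp.~285--360.

\bibitem{DH}
{\sc S.~Diaz and J.~Harris}, {\em Geometry of the Severi variety}, Trans. Amer. Math. Soc., 309 (1988), pp.~1--34.

\bibitem{Dimca}
{\sc A.~Dimca}, {\em Sheaves in topology}, Universitext, Springer, 2004.

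\bibitem{EL}
{\sc L.~Ein and R.~Lazarsfeld}, {\em The Konno invariant of some algebraic varieties}, Eur. J. Math., 6 (2020), pp.~420--429.

\bibitem{Entire}
{\em Entire curves on surfaces of general type}, preprint, arXiv:2612.24584 (2026).

\bibitem{FKP}
{\sc F.~Flamini, A.~L. Knutsen, and G.~Pacienza}, {\em On families of rational curves in the Hilbert square of a surface}, with an appendix by E.~Sernesi, arXiv:0704.1367.

\bibitem{GO}
{\sc F.~Gounelas and J.~C. Ottem}, {\em Remarks on the positivity of the cotangent bundle of a K3 surface}, \'Epijournal G\'eom. Alg\'ebrique, 4 (2020), Art.~8.

\bibitem{MM}
{\sc S.~Mori and S.~Mukai}, {\em The uniruledness of the moduli space of curves of genus 11}, in Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., 1016 (1983), pp.~334--353.

\bibitem{Xiao}
{\sc G.~Xiao}, {\em Fibered algebraic surfaces with low slope}, Math. Ann., 276 (1987), pp.~449--466.

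\end{thebibliography}

\end{document}
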